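\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\df}[1]{\emph{#1}}
\DeclareMathOperator{\Prob}{Prob}
\newcommand\cei[1]{{\lceil #1\rceil}}
\newcommand\flo[1]{{\lfloor #1\rfloor}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Clairvoyant Demon on Large Graphs]
{The Clairvoyant Demon Succeeds on All Large Graphs Except Paths and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two tokens follow independent simple random walks on a connected graph.
A demon who knows both walks in advance decides at each step which token
moves, and wants to keep the tokens apart forever.
Winkler asked on which graphs this can be done with positive probability.
It was known to be possible on large complete graphs, and impossible on
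paths, cycles and the star $K_{1,3}$.
We answer the question for all but finitely many graphs: the demon succeeds
on every sufficiently large connected graph that is not a path or a cycle.
No assumption on degrees, symmetry or mixing is needed.
The proof is self-contained, and contains a short proof of the known result
on complete graphs.
\end{abstract}

\keywords{Dependent percolation, scheduling, random walks on graphs}

\maketitle

\section{Statement of the result}

\subsection{Introduction}

Our graphs are simple, connected and locally finite.
Let $x=(x(0),x(1),\ldots)$ and $y=(y(0),y(1),\ldots)$ be two infinite walks
on a graph $G$.
A \df{schedule} is a sequence of points $(i,j)$ starting at $(0,0)$, in which
every step increases one coordinate by $1$, and both coordinates tend to
infinity.
The walks are \df{compatible} if there is a schedule with $x(i)\ne y(j)$ at
all of its points.
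We think of two tokens that follow $x$ and $y$, move one at a time, and never
collide.
As in~\cite{GacsTalk}, the graph is called \df{roomy} if two independent
simple random walks, started at any two distinct vertices, are compatible
with positive probability.

The clairvoyant demon problem of Winkler asks which graphs are roomy.
It came from the study of token-passing protocols in~\cite{CTW};
see~\cite{Grimmett} for a survey.
The main positive result so far is the following.

\begin{proposition}[See \cite{GacsWalks}, and \cite{BSS} for a second proof]
\label{p.complete}
The complete graph $K_m$ is roomy for all sufficiently large $m$.
\end{proposition}

Both proofs are long multiscale arguments.
The authors of~\cite{BSS} expect their method to adapt to several other
graphs, but we know of no published result of this kind.
On the negative side, paths are clearly not roomy, and neither are
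cycles~\cite{Winkler}.

Two easier versions of the problem are well understood.
If the tokens may also move backward along their walks then the demon
succeeds already on $K_4$, see~\cite{BBS,Winkler}.
If the demon may choose one of the walks, and only the other one is random,
then by~\cite{Evasive} the only finite graphs on which it fails are the
paths, the cycles and $K_{1,3}$.
The original problem is harder, and one reason was given by
G\'acs~\cite{GacsHard}: on a roomy complete graph, the probability of
surviving $n$ steps but not forever is at least a power of $n$.

We solve the original problem up to a finite set of graphs.

\begin{theorem}\label{t.main}
There is an $n_0$ such that a finite or infinite graph with at least $n_0$
vertices is roomy if and only if it has a vertex of degree at least $3$.
\end{theorem}

For example, all large cubic graphs, square grids and hypercubes are roomy,
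and so are all large trees other than paths.
A single leaf attached to a long cycle makes it roomy.
Some lower bound on the size is necessary, because of $K_{1,3}$.
We have not computed $n_0$, and the theorem does not decide Winkler's
conjecture that $K_4$ is roomy.

\subsection{A percolation of blocks}\label{s.model}

We will cut the two walks into blocks, and study a percolation whose columns
and rows correspond to these blocks.
Here is its abstract form.
Let $(\xi_i)_{i\in\ZZ}$, $(\eta_j)_{j\in\ZZ}$, $(\beta_j)_{j\in\ZZ}$ be three
independent i.i.d.\ sequences of discrete random variables, with
$\beta_j\in\{0,1\}$.
Let $\alpha_i=\alpha(\xi_i)$, where $\alpha$ is a function with values in
$\{0,1\}$, and let $D$ be a set of pairs.
Two directed edges leave each point $(i,j)\in\ZZ^2$.
The \df{diagonal} edge goes to $(i+1,j+1)$, and it is open if
$(\xi_i,\eta_j)\in D$.
The \df{horizontal} edge goes to $(i+1,j)$, and it is open if
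$\alpha_i=\beta_j=1$.
Edges that are not open are closed.

\begin{theorem}\label{t.perc}
For every $c>0$ there is an $\eps>0$ with the following property.
Assume that
\begin{enumerate}
\item[(i)] $\Prob(\alpha_0=1)\ge c$ and $\Prob(\beta_0=1)\ge c$;
\item[(ii)] $\Prob((x,\eta_0)\in D)\ge c$ and $\Prob((\xi_0,y)\in D)\ge c$
for all possible values $x$ of $\xi_0$ and $y$ of $\eta_0$;
\item[(iii)] $\Prob((\xi_0,\eta_0)\notin D)\le\eps$.
\end{enumerate}
Then with probability at least $1/2$ there is an infinite open path from the
origin on which both coordinates tend to infinity.
\end{theorem}

This is related to the general embedding theorem of Basu and
Sly~\cite{BasuSly}.
That theorem needs likely sets of ``good'' column and row symbols such that
all good pairs match, and our blocks do not provide such sets.

Theorem~\ref{t.perc} is proved in Sections~\ref{s.dual}--\ref{s.scale}.
The picture of traps, and of walls that must be passed at holes, comes
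from~\cite{GacsWalks}.
Dual contours are a classical tool of oriented percolation~\cite{Durrett},
and renormalization with fixed boxes was applied to random rows and columns
in~\cite{HSST}.
Our argument is short because it renormalizes only the dual paths, and
because a stopping time argument replaces the hierarchy of walls.

The remaining sections deduce Theorem~\ref{t.main}.
The tokens wait at two fixed vertices, a device also used in~\cite{Evasive},
and from time to time they must exchange places.
The main observation is that the exchange is possible unless one route,
reversed, discovers its vertices in exactly the same order as the other.
Graphs containing a long path of vertices of degree $2$ need a second
mechanism.

\section{The proof}

\subsection{Dual paths}\label{s.dual}

In proving Theorem~\ref{t.perc} we may assume $c\le1/8$.
We may also assume equality in (i): thinning the $\alpha_i$ and $\beta_j$
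with independent coins (the coin for $\alpha_i$ becomes part of $\xi_i$) only
closes edges.
Until the end of Section~\ref{s.scale}, the letter $C$ stands for constants
that depend only on $c$.
Distances in $\ZZ^2$ are measured in the maximum norm $\|\cdot\|$.
Put
\[
 \delta_0=c^2/8,\qquad s=1-\delta_0,\qquad \psi(i,j)=j-si .
\]

The edges of the model form a sheared square lattice.
Its faces are centered at the points $(i,j+1/2)$, and we label such a face by
$(i,j)$.
A \df{dual path} moves between adjacent faces; it may cross any edge upward,
but only closed edges downward.
Explicitly, from $(i,j)$ it may step
\begin{itemize}
\item to $(i-1,j)$ or to $(i+1,j+1)$, always;
\item to $(i+1,j)$, if the diagonal edge leaving $(i,j)$ is closed;
\item to $(i-1,j-1)$, if the horizontal edge entering $(i,j)$ is closed.
\end{itemize}
Each step changes $\psi$, as well as each coordinate, by at most $1$.

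A doubly infinite directed path, open or not, is the graph of a function
$P:\ZZ\to\ZZ$ with increments in $\{0,1\}$.
We say that $(i,j)$ is \df{above} $P$ if $j\ge P(i)$, and \df{below} $P$
otherwise.

\begin{lemma}\label{l.dual}
\textup{(a)} A dual step from above $P$ to below $P$ starts at an endpoint of
a closed edge of $P$.

\textup{(b)} Suppose that open paths from the origin reach column $n$ but not
column $n'$.
Then within distance $n'+2$ of the origin there is a dual path that returns
to its starting point and contains two points at distance at least $n$.
\end{lemma}

\begin{proof}
(a) Let $j\ge P(i)$.
The points $(i-1,j)$ and $(i+1,j+1)$ are above $P$.
If $(i+1,j)$ is below $P$ then $P(i)=j$ and $P(i+1)=j+1$.
If $(i-1,j-1)$ is below $P$ then $P(i-1)=P(i)=j$.
In both cases the closed edge that allows the step belongs to $P$.

(b) The set of points reached from the origin is connected and is contained
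in $[0,n')^2$.
Its outer boundary is a cycle of faces surrounding it.
Traverse this cycle clockwise.
Edges directed into the set are crossed upward.
Edges directed out of it are crossed downward, and these are closed.
\end{proof}

Call a set $Q\subseteq\ZZ^2$ \df{$(\delta,E)$-steep} if every dual path
within $Q$, from a point $p$ to a point $q$, satisfies
\begin{equation}\label{e.steep}
 \psi(q)-\psi(p)\ge\delta\|q-p\|-E .
\end{equation}
Our aim is to show that large squares are likely to be steep, which excludes
the large cycles of Lemma~\ref{l.dual}(b).

\subsection{Gates}

A \df{column gate} of size $M$ at $(i,j)$ is an open path from $(i,j)$ to
column $i+M$.
A \df{row gate} of size $M$ at $(i,j)$ is an open path of at most $2M$ steps
from $(i,j)$ to row $j+M$.
The point $(i,j)$ is \df{$(M,g)$-served} if there is a column gate of size
$M$ at one of the points $(i,j+3Mt)$, and a row gate of size $M$ at one of
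the points $(i+3Mt,j)$, where $t$ ranges over $0,\ldots,g-1$.
A \df{strip} of width $a'-a\ge 0$ is a set of the form
$\{(i,j):a\le i\le a'\}$ or $\{(i,j):a\le j\le a'\}$.

The next lemma says that a strip cannot destroy steepness if gates lead
across it often enough.

\begin{lemma}\label{l.strip}
Let $0<\delta\le1/2$, $E\ge1$ and $M\ge 8E/\delta$.
Let $S$ be a strip of width at most $E$, and let $Q$ be a set such that
$Q\setminus S$ is $(\delta,E)$-steep.
If all points within distance $M$ of $Q$ are $(M,g)$-served then $Q$ is
$(\delta,7Mg)$-steep.
\end{lemma}

\begin{proof}
A dual path in $Q$ that meets $S$ only at its first point, or only at its
last point, satisfies \eqref{e.steep} with $3E$ in place of $E$.
Consider any dual path in $Q$ that meets $S$, and let $p=(p_1,p_2)$ and
$q=(q_1,q_2)$ be its first and last points in $S$.
Put $H=3Mg$.
Let $t=q_2-p_2$ if $S$ is vertical, and $t=p_1-q_1$ if $S$ is horizontal.
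We claim that $t\ge-H$.

Suppose not.
Let $\mu=\cei{3E/\delta}$; then $E+2\mu\le M$.
Let $a$ be the lower limit in the definition of $S$.
If $S$ is vertical then, since $(a-\mu,q_2+1)$ is served, there is a column
gate starting in column $a-\mu$ whose rows lie strictly between $q_2$ and
$p_2$.
If $S$ is horizontal then, since $(p_1+1,a-\mu)$ is served, there is a row
gate starting in row $a-\mu$ whose columns lie strictly between $p_1$ and
$q_1$.
Extend the gate by diagonal edges to a doubly infinite path $P$.
Then $p$ is above $P$, the point $q$ is below $P$, and the endpoints of all
closed edges of $P$ are at distance at least $\mu$ from $S$.

There are two consecutive visits $p',q'$ of the dual path to $S$ such that
$p'$ is above $P$ and $q'$ is below $P$.
By Lemma~\ref{l.dual}(a), between them the dual path visits a point $r$ at
distance at least $\mu$ from $S$.
Applying our first observation to the parts from $p'$ to $r$ and from $r$ to
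$q'$, we get
\[
 \psi(q')-\psi(p')\ge2(\delta\mu-3E)\ge0 .
\]
Between the two visits the dual path stays on one side of $S$, so $p'$ and
$q'$ lie on the same boundary line of $S$.
If this line is a column then $q'$ is lower than $p'$, and if it is a row
then $q'$ is to the right of $p'$.
In both cases $\psi(q')<\psi(p')$.
This contradiction proves the claim.

As $\delta\le s\le1$, the claim gives $\psi(q)-\psi(p)\ge\delta|t|-2H-E$.
Also $\|q-p\|\le|t|+E$.
Adding the parts of the dual path before $p$ and after $q$, we obtain
\eqref{e.steep} for the whole path with error term $2H+8E\le7Mg$.
\end{proof}

Let $f(n)$ be the probability that no open path from the origin reaches
column $n$, and put $\kappa=(c/2)^{500}/4$.
A constant bound on $f$ already makes gates abundant, with a very good
polynomial error bound.

\begin{lemma}\label{l.gates}
If $f(2M)\le\kappa$ and $2^{-M}\le\min(\kappa,g^{-1/2}/2)$ then a given point
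fails to be $(M,g)$-served with probability at most $Cg^{-250}$.
\end{lemma}

\begin{proof}
We may take the point to be the origin.
The probability that more than $M$ of $\alpha_0,\ldots,\alpha_{2M-1}$ are
equal to $1$ is at most $4^Mc^M\le2^{-M}$.
Outside this event, every open path of $2M$ steps from the origin reaches row
$M$.
In particular, row $M$ is reached with probability at least $1-2\kappa$.
The same bound holds for column $M$.

For a word $x$ of length $|x|$, let $\lambda(x)$ be the probability that
column $|x|$ is reached from the origin, given that $\xi_0,\xi_1,\ldots$
begins with $x$.
Extending $x$ cannot increase $\lambda(x)$.
For words $x,x'$ and a single symbol $a$ we have
\begin{equation}\label{e.mult}
 \lambda(xax')\ge c\,\lambda(x)\lambda(x').
\end{equation}
Indeed, the event that $j$ is the lowest row in which column $|x|$ is reached
depends only on $\eta_0,\ldots,\eta_{j-1}$ and $\beta_0,\ldots,\beta_j$.
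The diagonal edge leaving $(|x|,j)$ depends on $\eta_j$, and by (ii) it is
open with probability at least $c$.
The continuation from $(|x|+1,j+1)$ depends only on higher rows.

Read $\xi_0,\ldots,\xi_{M-1}$ from left to right, and make a cut whenever the
word read since the previous cut has $\lambda<1/2$.
By Markov's inequality, a first cut is made with probability at most
$4\kappa$.
The cuts are stopping times, so the probability of at least $r$ cuts is at
most $(4\kappa)^r=(c/2)^{500r}$.
If there are fewer than $r$ cuts then \eqref{e.mult} gives
$\lambda(\xi_0\cdots\xi_{M-1})\ge(c/2)^r$.
Choosing $r$ with $(c/2)^{r+1}<g^{-1/2}\le(c/2)^r$, we obtain
\begin{equation}\label{e.tail}
 \Prob\bigl(\lambda(\xi_0\cdots\xi_{M-1})<g^{-1/2}\bigr)\le Cg^{-250}.
\end{equation}

For a word $y$ of row symbols $(\eta_j,\beta_j)$, let $\lambda'(y)$ be the
conditional probability of reaching row $|y|$.
Given $y$, the event that $i$ is the leftmost column in which this row is
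reached depends only on $\xi_0,\ldots,\xi_{i-1}$.
So \eqref{e.mult}, and hence \eqref{e.tail}, hold also for $\lambda'$.

Given the column symbols, the $g$ attempts to find a column gate are
independent, and each succeeds with probability $\lambda$.
Given the row symbols, the $g$ attempts to find a row gate are independent,
and by the first paragraph each succeeds with probability at least
$\lambda'-2^{-M}$.
Thus the probability in question is at most
$Cg^{-250}+2(1-g^{-1/2}/2)^g$, which has the required order.
\end{proof}

\subsection{Scaling up}\label{s.scale}

Let $L_0$ be a large integer, depending only on $c$, and define
\[
 L_{k+1}=\cei{L_k^{3/2}},\qquad \delta_{k+1}=\delta_k-L_k^{-1/5}.
\]
For large $L_0$ we have $\delta_k\ge\delta_0/2$ for all $k$.
A point $p$ is a \df{$k$-trap} if some dual path from $p$ stays within
distance $L_k$ of $p$ and ends at a point $q$ with
\[
 \|q-p\|=L_k,\qquad \psi(q)-\psi(p)<\delta_kL_k .
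\]
This event depends only on the columns and rows within distance $L_k$ of $p$.

A set without $k$-traps is $(\delta_k,3L_k)$-steep.
To see this, cut a dual path each time it gets to distance $L_k$ from the
previous cut point, the first cut point being its start.
If there are $r$ complete pieces then the endpoints are at distance at most
$(r+1)L_k$, while $\psi$ increases by at least $r\delta_kL_k-2L_k$.

\begin{lemma}\label{l.scale}
If $L_0$ is large enough, and then $\eps$ is small enough, we have for all
$k$
\[
 \Prob(\text{the origin is a $k$-trap})\le L_k^{-14},\qquad
 f(L_k^2)\le\kappa-1/L_k .
\]
\end{lemma}

\begin{proof}
Let first $k=0$ and $L=L_0$.
The main diagonal shows that $f(L^2)\le L^2\eps$, which gives the second
inequality.
For the first one, define a path $P$ as follows.
For $i\ge0$ let $P(i)=i$.
To the left of the origin construct $P$ backward, in rounds: if the
horizontal edge entering the current point is open, go back along it; then,
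in any case, go back along a diagonal edge.
Each round inspects a new $\alpha_i$ and a new $\beta_j$.
So the number of horizontal edges among the first $L$ backward steps
dominates a binomial variable with parameters $\flo{L/2}$ and $c^2$.
For large $L$, with probability at least $1-L^{-14}/2$ this number is at
least $c^2L/4=2\delta_0L$.
For small $\eps$, with probability at least $1-L^{-14}/2$ all diagonal edges
touching $[-L,L]^2$ are open.
If both events occur then by Lemma~\ref{l.dual}(a), a dual path from the
origin within this square stays above $P$.
A point $q=(q_1,q_2)$ above $P$ with $\|q\|=L$ has either $q_2=L$, or
$q_1=-L$ and $q_2\ge-L+2\delta_0L$.
In both cases $\psi(q)\ge\delta_0L$, so the origin is not a $0$-trap.

Now assume both inequalities for $k$, and write $L=L_k$.
Put $g=\cei{L^{1/10}}$, $E_1=4L$, and
\[
 M_r=\cei{8E_r/\delta_k},\qquad E_{r+1}=7M_rg\qquad(r=1,2).
\]
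Then $L\le M_1\le M_2\le CL^{11/10}$ and $E_3\le CL^{6/5}$.
In particular $2M_2\le L^2$, and Lemma~\ref{l.gates} applies to $M_1$ and
$M_2$.
Let $Q=[-L_{k+1},L_{k+1}]^2$, and consider two events.
The first is that $Q$ contains two $k$-traps that differ by more than $2L$ in
both coordinates.
Two such points are traps independently, so this has probability at most
$CL^{6}L^{-28}$.
The second is that some point within distance $M_2$ of $Q$ is not
$(M_1,g)$-served or not $(M_2,g)$-served.
This has probability at most $CL^{3}L^{-25}$.
The sum of the two bounds is $CL^{-22}\le L_{k+1}^{-14}$.

Suppose that neither event occurs.
Then all $k$-traps of $Q$ lie in the union of a vertical strip $S_1$ and a
horizontal strip $S_2$ of width $4L$: center both strips at one of the traps,
if there is any.
So $Q\setminus(S_1\cup S_2)$ is $(\delta_k,E_1)$-steep.
By Lemma~\ref{l.strip} the set $Q\setminus S_2$ is $(\delta_k,E_2)$-steep,
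and by the same lemma $Q$ is $(\delta_k,E_3)$-steep.
Since $E_3\le L^{-1/5}L_{k+1}$, the origin is not a $(k+1)$-trap.
This proves the first inequality for $k+1$.

Finally, suppose that column $L^2$ is reached but column $L_{k+1}^2$ is not.
Then there is a $k$-trap within distance $L_{k+1}^2+2$ of the origin.
Otherwise \eqref{e.steep}, applied to two arcs of the cycle in
Lemma~\ref{l.dual}(b), would give $0\ge2(\delta_kL^2-3L)$, which is false.
Therefore
\[
 f(L_{k+1}^2)\le f(L^2)+CL^{6}L^{-14}\le\kappa-1/L_{k+1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.perc}]
By Lemma~\ref{l.scale}, with probability at least $1-\kappa$ every column is
reached from the origin, and then there is an infinite open path by K\"onig's
lemma.
Almost surely $\alpha_i=0$ for infinitely many $i>0$, so this path has
infinitely many diagonal edges.
\end{proof}

\subsection{The easy cases}

We turn to Theorem~\ref{t.main}.
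A vertex of degree at least $3$ will be called a \df{branch vertex}.

\begin{lemma}\label{l.easy}
\textup{(a)} A graph without branch vertices is not roomy.

\textup{(b)} A graph with a branch vertex is roomy if the two random walks
are compatible with positive probability from some pair of starting vertices.

\textup{(c)} A transient graph is roomy.
\end{lemma}

\begin{proof}
(a) For finite graphs this is known; we include the short argument.
On a finite or one-way infinite path the tokens keep their order, but almost
surely both walks visit the same end vertex.
On a cycle or a two-way infinite path, lift the walks to walks $X,Y$ on $\ZZ$
with $X(0)<Y(0)$.
Without a collision this order is preserved.
That is impossible if for some $k>|X(0)|+|Y(0)|$ the walk $X$ hits $2k$
before $-k$, and $Y$ hits $-2k$ before $k$.
Given any finite initial parts of the walks, the probability of this event
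tends to $1/9$ as $k\to\infty$.
By L\'evy's zero-one law, it almost surely occurs for some $k$.

(b) Fix a branch vertex $z$ and three of its neighbors.
The token nearer to $z$ can walk to $z$, and step to one of these neighbors
that is off a shortest route of the other token to $z$.
Then the other token can walk to a second one of these neighbors.
Using the third, the tokens can be placed on the three neighbors in any way.
Since moves can be reversed, every pair of distinct positions leads to every
other one without collision.
With positive probability the walks begin with the required steps, and we
apply the Markov property.

(c) A transient graph has a branch vertex.
Choose the starting points so that with positive probability $X$ never visits
$Y(0)$.
Before the $j$th step of $Y$, advance $X$ by at least one step, and beyond
its last visit to $Y(j)$.
This avoids all collisions, and (b) applies.
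\end{proof}

From now on $G$ is recurrent.
Let $R(x,y)$ be the effective resistance when each edge has resistance $1$.
We use the following standard facts, see~\cite{LyonsPeres}.
The function $R$ is a metric, is at most the graph distance, and is unbounded
if $G$ is infinite.
The walk from $x$ hits a set $S\not\ni x$ before returning to $x$ with
probability $1/(\deg(x)R(x,S))$.
Hence $R(x,y)\ge1/\deg(x)$ for $y\ne x$, and looking at the first excursion
from $x$ that meets $S\cup\{y\}$ gives
\begin{equation}\label{e.hit}
 \Prob(\text{the walk from $x$ hits $S$ before $y$})\le R(x,y)/R(x,S).
\end{equation}
The walk observed only on three given vertices, with repetitions deleted, is
the random walk on a triangle with some conductances $\Gamma_{xy}$, and the
effective resistances in this triangle are the same as in $G$.
Finally, if $G$ is finite then the sum of $R(x,y)$ over all edges $xy$ is one
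less than the number of vertices (Foster's theorem).

\subsection{Cutting the walks into blocks}

Fix distinct vertices $u,v$.
A \df{$u$-loop} is an excursion from $u$ back to $u$ that avoids $v$, and a
\df{$v$-loop} is defined symmetrically.
A \df{crossing} is a walk from one of $u,v$ to the other that visits them
only at its ends.
The random walk from $u$ consists of independent parts: a geometric number
$N$ of i.i.d.\ $u$-loops, a crossing to $v$, a geometric number of $v$-loops,
a crossing to $u$, and so on.
Here
\[
 \Prob(N=n)=\theta(1-\theta)^n,\qquad \theta=1/(\deg(u)R(u,v)).
\]
By reversibility, the law of a loop is invariant under reversal, and the
crossing to $u$ is distributed as the reversed crossing to $v$.

We can write $N=N_1+N_2$, where $N_1,N_2$ are independent and both have the
generating function $(\theta/(1-(1-\theta)t))^{1/2}$.
Define three random finite walks:
\begin{itemize}
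\item $A$ consists of $N_1$ random $u$-loops followed by a random crossing to
$v$;
\item $B$ is distributed as the reversal of $A$;
\item $V$ consists of all the $v$-loops between two successive crossings.
\end{itemize}
Thus the walk from $v$ is a concatenation $VBAVBA\cdots$ of independent
copies, and the walk from $u$ consists of some $u$-loops followed by
$AVBAVB\cdots$.
Note that $A$ visits $v$ only at its end, and $B$ only at its start.

A walk from $u$ to $v$ and a walk from $v$ to $u$ \df{pass} each other if two
tokens can be moved along them to their ends without collision.
The \df{discovery order} of a walk is the list of its vertices in the order
of their first visits.
The \df{type} of a crossing from $u$ to $v$ consists of its discovery order
and the discovery order of its reversal.
Let $\pi(u,v)$ be the largest probability of a type.

\begin{lemma}\label{l.pass}
If two crossings $x,x'$ from $u$ to $v$ have different types then $x$ and the
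reversal of $x'$ pass each other.
Consequently, independent copies of $A$ and $B$ pass each other with
probability at least $1-\pi(u,v)$, even conditionally on either one of them.
\end{lemma}

\begin{proof}
Suppose that the discovery orders of $x$ and $x'$ differ.
Both begin with $u$ and end with $v$.
So at their first difference we find vertices $a\ne a'$ such that $x$ reaches
$a$ without having visited $a'$, and $x'$ reaches $a'$ without having visited
$a$.
While the first token waits at $u$, move the second one backward along $x'$
to the first visit of $x'$ to $a'$.
Then move the first token to its first visit to $a$, then the second token to
$u$, and finally the first token to $v$.
There is no collision.
If it is the reversals whose discovery orders differ, apply this argument to
them, and run the resulting schedule backward.

For the last statement, the loops of $A$ can be made first, while the other
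token is at $v$.
The loops of $B$ can be made last, again while the other token is at $v$.
\end{proof}

Call a triple $(u,v,w)$ of distinct vertices \df{$(b,\eps)$-good} if
\begin{enumerate}
\item[(G1)] for the walk observed on $\{u,v,w\}$, each of the transitions
$u\to v$, $v\to u$, $v\to w$, $w\to v$ has probability at least $b$;
\item[(G2)] $\pi(u,v)\le1-b$;
\item[(G3)] independent copies of $A$ and $B$ pass each other with
probability at least $1-\eps$.
\end{enumerate}

\begin{lemma}\label{l.reduce}
For every $b>0$ there is an $\eps>0$ such that every recurrent graph with a
branch vertex and a $(b,\eps)$-good triple is roomy.
\end{lemma}

\begin{proof}
Start $X$ at $u$ and $Y$ at $v$.
After its initial $u$-loops, which can be made at once, $X$ consists of
blocks $\xi_i=(A_i,V_i,B_i)$, $i\ge0$.
The walk $Y$ consists of blocks $(V'_j,B'_j,A'_j)$, $j\ge0$.
Put $\eta_j=(B'_j,A'_j)$.
Let $\alpha_i=1$ if $\xi_i$ avoids $w$, and let $\beta_j=1$ if $V'_j$ visits
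$w$.
Let $(\xi_i,\eta_j)\in D$ if $A_i$ passes $B'_j$ and $A'_j$ passes $B_i$.
Extend the sequences to negative indices by independent copies.

The transitions $u\to v\to u\to v$ show that $\Prob(\alpha_0=1)\ge b^3$, and
the transitions $v\to w\to v$ show that $\Prob(\beta_0=1)\ge b^2$.
By (G2) and Lemma~\ref{l.pass}, the probabilities in (ii) are at least $b^2$.
By (G3), the probability in (iii) is at most $2\eps$.
So for small $\eps$, Theorem~\ref{t.perc} applies with $c=b^3$.

An open path gives a schedule as follows.
When the path enters row $j$, the token $X$ is at $u$, and $Y$ is at $v$ at
the beginning of $V'_j$.
If the path has horizontal edges in this row, advance $Y$ to $w$, and let $X$
go through the corresponding blocks.
Next let $Y$ finish $V'_j$, which avoids $u$.
The path now takes a diagonal edge, from some point $(i,j)$.
Let $A_i$ pass $B'_j$, let $X$ go through $V_i$ while $Y$ waits at $u$, and
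let $B_i$ pass $A'_j$.
The tokens are again at $u$ and $v$.
Lemma~\ref{l.easy}(b) completes the proof.
\end{proof}

\begin{lemma}\label{l.balance}
If the resistances between three vertices are within a factor $\Lambda$ of
each other then the vertices can be named $u,v,w$ so that \textup{(G1)} holds
with $b=1/(1+2\Lambda)$.
\end{lemma}

\begin{proof}
Choose the names so that $\Gamma_{uw}$ is the smallest conductance of the
triangle.
Then $u\to v$ and $w\to v$ have probability at least $1/2$.
Also $\Gamma_{uv}\le1/R(u,v)\le\Gamma_{uv}+\Gamma_{uw}\le2\Gamma_{uv}$, and
similarly for the pair $v,w$.
So $\Gamma_{uv}$ and $\Gamma_{vw}$ are within a factor $2\Lambda$.
\end{proof}

\subsection{The probability of a type}

All crossings of a given type visit the same vertices.
We call these, apart from $u$ and $v$, the \df{inner vertices} of the type.

\begin{lemma}\label{l.type}
Let $R=R(u,v)$.
The probability of a type is at most
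\begin{enumerate}
\item[(a)] $R$, in all cases;
\item[(b)] $8/d$, if it has an inner vertex of degree $d$;
\item[(c)] $64/(k-64/R)$, if it has $k>64/R$ inner branch vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(x)$ be the probability that the walk from $x$ hits $v$ before $u$.
The first step of the random crossing goes to a given neighbor $x$ of $u$
with probability $Rh(x)$.
The type determines this step, which proves (a).

Give each edge $xy$ the weight $h(x)h(y)\le1$.
For $x\ne u,v$ the total weight of the edges at $x$ is
$\omega(x)=\deg(x)h(x)^2$.
After its first step, the crossing is the Markov chain that chooses edges in
proportion to their weights.
Let $\sigma_0=u,\sigma_1,\ldots,\sigma_n=v$ be the discovery order of the
type.
Call an edge \df{extra} if it is not of the form $\sigma_i\sigma_{i+1}$.
Let $e_i$ be the total weight of the extra edges with an endpoint in
$\{\sigma_1,\ldots,\sigma_i\}$.
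Then $e_0=0$, and $\omega(\sigma_i)\le e_i+2$ for $0<i<n$.

Suppose that the crossing has followed the discovery order so far, and has
just arrived at $\sigma_i$ for the first time.
An edge of positive weight that is counted in $e_i$ but not in $e_{i-1}$
leads from $\sigma_i$ to a vertex outside
$\{\sigma_0,\ldots,\sigma_{i+1}\}$.
So the next step violates the order with probability at least
$(e_i-e_{i-1})/(e_i+2)$.
Hence the probability of the type is at most
\begin{equation}\label{e.telescope}
 \prod_{i=1}^{n-1}\frac{e_{i-1}+2}{e_i+2}=\frac{2}{e_{n-1}+2}.
\end{equation}

The same argument applies to the reversed crossing, with $1-h$ in place of
$h$.
In (b) we may therefore assume that the vertex $x$ of degree $d$ has
$h(x)\ge1/2$.
Then $e_{n-1}+2\ge\omega(x)\ge d/4$, as required.
In (c) we may assume that at least $k/2$ of the inner branch vertices have
$h\ge1/2$.
Each of them lies on an extra edge, and this gives at least $k/4$ distinct
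edges.
The sum of $(h(x)-h(y))^2$ over all edges $xy$ is $1/R$, so $h$ changes by
more than $1/4$ along at most $16/R$ edges.
The rest of our edges have weight at least $1/8$.
Thus $e_{n-1}\ge(k-64/R)/32$, and \eqref{e.telescope} gives (c).
\end{proof}

In $K_m$ all resistances are $2/m$.
So Lemmas~\ref{l.pass}--\ref{l.balance} and Lemma~\ref{l.type}(a) already
prove Proposition~\ref{p.complete}.

\subsection{Long tails}

A \df{tail} of length $n$ is a path $z_0,z_1,\ldots,z_n$ of distinct vertices
in which $z_0$ is a branch vertex and all other vertices have degree $2$ in
$G$.
In a graph with a long tail, $\pi(u,v)$ need not be small for any $u,v$.
Here we use the loops in $A$ and $B$: the tokens take turns waiting in the
tail.

\begin{lemma}\label{l.tail}
For every $\eps>0$ there is an $\ell$ such that every recurrent graph with a
tail of length $\ell^2$ has a $(1/3,\eps)$-good triple.
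\end{lemma}

\begin{proof}
Write $z=z_0$, and let $F$ be the set of neighbors of $z$ other than $z_1$.
Then $|F|\ge2$, and we can choose $u\in F$ outside the tail.
Put
\[
 v=z_\ell,\quad w=z_{2\ell},\quad Z=\{z_0,\ldots,z_\ell\},\quad
 S=\{z_\ell,\ldots,z_{2\ell}\}.
\]
Fix an integer $r\ge2$ with $(7/8)^r+8/r<\eps$.
Let $k_i=r^{2i}$ and $K=k_{r+1}$.
Below, $o(1)$ refers to $\ell\to\infty$ and is uniform in the graph.

Identifying $z$ with all vertices outside the tail shows that
$R(z,S)\ge\ell/2$ for $\ell\ge3$.
By \eqref{e.hit},
\begin{equation}\label{e.near}
 \Prob(\text{the walk from $z$ visits both $u$ and $z_K$ before $S$})
 =1-o(1).
\end{equation}
Together with the gambler's ruin formula, this shows that $v\to u$ and
$v\to w$ have probability $1/2+o(1)$, and $w\to v$ has probability $1-o(1)$.
Hence $\Gamma_{uv}/\Gamma_{vw}\to1$ and $\Gamma_{uw}/\Gamma_{vw}\to0$, so
$u\to v$ also has probability $1-o(1)$.
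This proves (G1).

Let $W$ be the random walk from $z$ in the graph obtained from $G$ by
deleting the edge $z_\ell z_{\ell+1}$.
It is recurrent.
Let $T$ be the first time by which it has visited both $u$ and $z_K$.
We claim that $B$ and $W$ can be coupled so that with probability $1-o(1)$,
\begin{equation}\label{e.couple}
 \text{$B$ goes from $v$ to $z$ within $Z$, and then follows $W$ up to time
 $T$.}
\end{equation}
Construct $B$ from a random walk on $G$ started at $v$, taking its first
crossing and the next $N_1$ loops.
With probability $1-1/\ell$ this walk hits $z$ before $z_{\ell^2}$.
From then on we let it agree with $W$ until it hits $S$.
In view of \eqref{e.near}, it remains to check that $B$ does not end too
early.
Put $n=\cei{\sqrt\ell}\deg(u)$.
The number of excursions from $u$ needed to visit $z_K$ has mean
$\deg(u)R(u,z_K)\le\deg(u)(K+1)$, so it exceeds $n$ with probability $o(1)$.
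On the other hand, $R(u,v)\ge\ell/2-1$ gives
\[
 \Prob(N_1<n)^2\le\Prob(N<2n)\le2n\theta=o(1).
\]
The claim follows.

The first step of $W$ from $z$ into $F$ is uniformly distributed on $F$.
Under \eqref{e.couple}, it determines the vertex that follows $z$ in the
discovery order of the crossing of $B$.
So $\pi(u,v)\le1/2+o(1)$, which proves (G2).

To prove (G3), cut $W$ into its i.i.d.\ excursions from $z$, numbered
$1,2,\ldots$.
Call an excursion \df{outer} if its first step goes into $F$; this has
probability at least $2/3$.
An outer excursion avoids $z_1,\ldots,z_\ell$, and its law is invariant under
reversal.
So its second vertex is uniform on $F$, and so is its next to last vertex.
Any other excursion stays in $Z$, and reaches $z_k$ with probability $1/k$.

Let $\tau_0=0$, and for $1\le i\le r+1$ let $\tau_i$ be the number of the
first excursion that reaches $z_{k_i}$.
Call $W$ \df{spread} if for each $0\le i\le r$ there are at least two outer
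excursions strictly between $\tau_i$ and $\tau_{i+1}$.
For $i\ge1$ we have $\tau_{i+1}=\tau_i$ with probability $r^{-2}$.
After $\tau_i$, the expected number of non-outer excursions before the second
outer one is at most $1$, and each of them reaches $z_{k_{i+1}}$ with
probability at most $r^{-2}$.
So $W$ is spread with probability at least $1-2(r+1)r^{-2}\ge1-4/r$.

Assume that \eqref{e.couple} holds and $W$ is spread, and fix
$i\in\{1,\ldots,r\}$.
Define times $t_1<t_2<t_3<t_4$ at which $B$ is, respectively,
\begin{itemize}
\item at the second vertex of the first outer excursion;
\item at the next to last vertex of the last outer excursion before $\tau_i$;
\item at $z_{k_i}$, during excursion $\tau_i$;
\item at the second vertex of the first outer excursion after $\tau_i$.
\end{itemize}
Then $B$ is in $Z$ before $t_1$, and also strictly between $t_2$ and $t_4$.
It avoids $z_{k_i}$ between $t_1$ and $t_2$.
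At the times $t_1,t_2,t_4$ it is in $F$, which is disjoint from $Z$.
Let $(B',W')$ be an independent copy of $(B,W)$.
Make the same assumptions on it, and define $t'_1,\ldots,t'_4$ in the same
way.
Suppose that
\begin{equation}\label{e.three}
 B(t_1)\ne B'(t'_4),\qquad B(t_2)\ne B'(t'_2),\qquad B(t_4)\ne B'(t'_1).
\end{equation}
Let the first token follow $B$ forward, and the second one follow $B'$
backward.
Move them alternately, beginning with the second token, to the times
\[
 t'_4,\quad t_1,\quad t'_3,\quad t_2,\quad t'_2,\quad t_3,\quad t'_1,\quad
 t_4,\quad 0,\quad\text{the end of $B$}.
\]
In moves 1 and 10 the waiting token is at $v$, and in moves 4 and 7 it is at
$z_{k_i}$; the moving token avoids that vertex.
In the other six moves the waiting token is in $F$.
The moving token then steps only on vertices of $Z$, except for the last
steps of moves 2, 5 and 8, and these are safe by \eqref{e.three}.
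So $B$ passes the reversal of $B'$, which is an independent copy of $A$.

The vertices in \eqref{e.three} are determined by $W$ and $W'$.
In both walks, condition on which excursions are outer, on all non-outer
excursions, and on the first outer one.
This determines whether the walks are spread, and also $B(t_1)$ and
$B'(t'_1)$.
If the walks are spread then the other $4r$ vertices occurring in
\eqref{e.three} for $i=1,\ldots,r$ come from distinct outer excursions, on
which we have not conditioned.
So they are independent and uniform on $F$.
Thus \eqref{e.three} holds for each $i$ independently, with probability at
least $1/8$.
Altogether, $A$ and $B$ fail to pass with probability at most
$(7/8)^r+8/r+o(1)$, which is less than $\eps$ for large $\ell$.
\end{proof}

\subsection{Finding a good triple}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The ``only if'' part is Lemma~\ref{l.easy}(a).
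Suppose that the other part is false.
Then for each $n$ there is a graph $G_n$ with at least $n$ vertices that has
a branch vertex and is not roomy.
By Lemma~\ref{l.easy}(c) these graphs are recurrent.
By Lemmas~\ref{l.reduce} and~\ref{l.tail}, there is an $\ell_0$ such that
none of them has a tail of length $\ell_0$.
In a graph with a branch vertex, every maximal path of vertices of degree $2$
has an end adjacent to a branch vertex.
So no path in $G_n$ has $\ell_0$ consecutive vertices of degree $2$, and
\begin{equation}\label{e.branch}
 \text{a path of length $>K$ has at least $\flo{K/\ell_0}$ inner branch
 vertices.}
\end{equation}

Along a subsequence, we will find three vertices in $G_n$ whose resistances
are within a fixed factor of each other, and such that $\pi\to0$ for each
pair of them.
By Lemmas~\ref{l.pass} and~\ref{l.balance} they form, in some order, a
$(b,\eps_n)$-good triple with $b$ fixed and $\eps_n\to0$.
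This contradicts Lemma~\ref{l.reduce}.
Passing to a subsequence, we may assume that one of the following three cases
holds.

\smallskip
\emph{Case 1: there are vertices $x,y$ of $G_n$ with
$\rho=R(x,y)\to\infty$.}
Along an edge, $R(x,\cdot)$ changes by at most $1$.
So there is a vertex $z$ with $|R(x,z)-\rho/2|\le1$.
The resistances between $x,y,z$ lie in $[\rho/2-1,\,3\rho/2+1]$, and hence
their graph distances also tend to infinity.
Every crossing contains a path between its ends.
By \eqref{e.branch} and Lemma~\ref{l.type}(c), we have $\pi\to0$ for each
pair.

\smallskip
\emph{Case 2: the graphs are finite, and their resistances and average
degrees are uniformly bounded.}
For some constant $d$, at least half of the vertices have degree at most $d$.
The resistances between these vertices are at least $1/d$, so they are within
a fixed factor of each other.
Let $K\ge d$ be large.
Call two vertices \df{close} if they are joined by a path of length at most
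$K$ all of whose vertices have degree at most $K$.
A vertex is close to at most $K^{K+1}$ vertices.
So for large $n$ there are three vertices of degree at most $d$, no two of
which are close.
A crossing between two of them has an inner vertex of degree greater than
$K$, or contains a path of length greater than $K$ between its ends.
By \eqref{e.branch} and Lemma~\ref{l.type}(b),(c),
\[
 \pi\le\max\Bigl(\frac8K,\ \frac{64}{\flo{K/\ell_0}-64d}\Bigr).
\]
It remains to let $K$ tend to infinity slowly with $n$.

\smallskip
\emph{Case 3: the graphs are finite, and their average degree $d$ tends to
infinity.}
Put $\rho=4/d$.
By Foster's theorem, at least half of the edges $xy$ have $R(x,y)\le\rho$.
Assign each of these edges to its endpoint of larger degree, breaking ties
arbitrarily.
The number of assigned edges is at least a quarter of the sum of all degrees.
So some vertex, of degree $\Delta$ say, receives at least $\Delta/4$ edges.
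In particular $\rho\ge1/\Delta$.
Let $U$ be the set of the other endpoints of these edges.
The vertices of $U$ have degree at most $\Delta$, so the resistances between
them lie in $[1/\Delta,\,2\rho]$.
By Lemma~\ref{l.type}(a), we have $\pi\le2\rho\to0$ for all pairs in $U$.

It remains to find three vertices of $U$ whose resistances are within a
factor $8$.
Suppose that there are none.
Consider a subset of $U$ of diameter $t>0$ in the metric $R$, and two of its
points at distance $t$.
Every point of the subset is at distance less than $t/8$ from one of these
two.
So the subset is the union of two sets of diameter less than $t/4$.
By induction on $k$, a subset of $U$ of diameter less than $4^k/\Delta$ has
at most $2^k$ points.
Taking the least $k$ with $4^k>2\rho\Delta$, we get
\[
 \Delta^2/16\le|U|^2\le4^k\le8\rho\Delta .
\]
Thus $1\le\Delta\le128\rho$, which is false for large $n$.
\end{proof}

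\begin{thebibliography}{99}

\bibitem{Evasive}
A.~Abrams, H.~Landau, Z.~Landau, J.~Pommersheim and E.~Zaslow,
\emph{Evasive random walks and the clairvoyant demon},
Random Structures Algorithms \textbf{20} (2002), 239--248.

\bibitem{BBS}
P.~N. Balister, B.~Bollob\'as and A.~M. Stacey,
\emph{Dependent percolation in two dimensions},
Probab. Theory Related Fields \textbf{117} (2000), 495--513.

\bibitem{BSS}
R.~Basu, V.~Sidoravicius and A.~Sly,
\emph{Scheduling of non-colliding random walks},
in: Sojourns in Probability Theory and Statistical Physics III,
Springer, 2019, 90--137.

\bibitem{BasuSly}
R.~Basu and A.~Sly,
\emph{Lipschitz embeddings of random sequences},
Probab. Theory Related Fields \textbf{159} (2014), 721--775.

\bibitem{CTW}
D.~Coppersmith, P.~Tetali and P.~Winkler,
\emph{Collisions among random walks on a graph},
SIAM J. Discrete Math. \textbf{6} (1993), 363--374.

\bibitem{Durrett}
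R.~Durrett,
\emph{Oriented percolation in two dimensions},
Ann. Probab. \textbf{12} (1984), 999--1040.

\bibitem{GacsHard}
P.~G\'acs,
\emph{The clairvoyant demon has a hard task},
Combin. Probab. Comput. \textbf{9} (2000), 421--424; arXiv:math/0302059.

\bibitem{GacsTalk}
P.~G\'acs,
\emph{Clairvoyant scheduling of random walks},
lecture slides, Boston University, April 2008.

\bibitem{GacsWalks}
P.~G\'acs,
\emph{Clairvoyant scheduling of random walks},
Random Structures Algorithms \textbf{39} (2011), 413--485.

\bibitem{Grimmett}
G.~Grimmett,
\emph{Three problems for the clairvoyant demon},
in: Probability and Mathematical Genetics,
Cambridge University Press, 2010; arXiv:0903.4749.

\bibitem{HSST}
M.~R. Hil\'ario, M.~S\'a, R.~Sanchis and A.~Teixeira,
\emph{A new proof for percolation phase transition on stretched lattices},
arXiv:2311.14644.

\bibitem{LyonsPeres}
R.~Lyons and Y.~Peres,
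\emph{Probability on Trees and Networks},
Cambridge University Press, 2016.

\bibitem{Winkler}
P.~Winkler,
\emph{Dependent percolation and colliding random walks},
Random Structures Algorithms \textbf{16} (2000), 58--84.

\end{thebibliography}

\end{document}
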